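# Unimodular Submatrices and Sparse Bases of Δ-Modular Matrices via Reduction Modulo 2

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $A\in\mathbb Z^{m\times n}$ have rank $n$, and let all its $n\times n$ sub-determinants be at most $\Delta$ in absolute value. We prove that, for any nonnegative weights on the rows, some set of rows that carries a fraction
$$\Omega\!\left(\frac{1}{\Delta\log^3(2\Delta)}\right)$$
of the total weight is totally unimodular up to a change of basis. This fraction is optimal apart from the logarithmic factor.

The theorem lets us apply Seymour's decomposition to arbitrary $\Delta$-modular matrices, and we derive three consequences.

1. A unimodular change of variables, computable in expected polynomial time, leaves only $\operatorname{poly}(\Delta,\log m)$ nonzero coefficients in every constraint of $Ax\le b$.
2. The lattice $A\mathbb Z^n$ satisfies a Moore-type bound: it contains a nonzero vector with at most $\operatorname{poly}(\Delta,\log n)\cdot m/n$ nonzero coordinates.
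3. For fixed $\Delta$, the lattice has quasi-polynomially many nearly shortest vectors, and all integer points of small total slack can be listed in randomized quasi-polynomial time.

## 1 Introduction

The following problem motivates this paper.

**Problem 1.** Let $A\in\mathbb Z^{m\times n}$, $\operatorname{rank}(A)=n$, $b\in\mathbb Z^m$ and $c\in\mathbb Z^n$. Maximize $c^\top x$ over the integer solutions of
$$Ax\le b. \tag{Canonical-System}$$

**Definition 1.** The matrix $A$ is *$\Delta$-modular* if every $n\times n$ sub-determinant of $A$ is at most $\Delta$ in absolute value. A set of rows $\mathcal J$ is *unimodular* if $A_{\mathcal J}=TB$, where $T$ is totally unimodular and $B$ consists of linearly independent rows of $A_{\mathcal J}$.

Shevchenko [24] conjectured that bounded sub-determinants make integer programming polynomial. This is known for $\Delta\le2$ [1], and for matrices with all sub-determinants bounded and two nonzeros per row [6]. It is open for every $\Delta\ge3$; see [5].

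For general $\Delta$, Gribanov, Malyshev and Pardalos [10] proved that (Canonical-System) has an integer solution whenever some real point has slack $\Delta+O(\log(m-n))$ in all constraints. Their proof uses one base of maximum determinant and the discrepancy of the matrix written in that base.

Much more is known for $\Delta=1$, because Seymour's theorem [23] describes the whole matrix in terms of graphs. No such description is available for general $\Delta$. The known structural results mostly bound the number of distinct rows [2, 9, 21, 22].

Our main contribution is a way to transfer information from the totally unimodular case to the general one. It has the following features:

- it applies to every $\Delta$-modular matrix and to arbitrary weights;
- its loss does not depend on $m$ or $n$;
- its loss is nearly linear in $\Delta$, which is the right order.

Throughout, logarithms are binary, and
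$$D=\left\lceil 100\,\Delta\log^3(2\Delta)\right\rceil,\qquad \rho=C\,D\,\lceil\log(2n)\rceil^2,$$
where $C$ is a sufficiently large absolute integer constant.

**Theorem 1.** *Let $A$ be $\Delta$-modular and $w\in\mathbb Q^m_{\ge0}$. There is a unimodular set of rows $\mathcal J$ with*
$$w(\mathcal J)\ge w([m])/D.$$
*Such a set can be found by a polynomial-time algorithm.*

The factor $\Delta$ is necessary. The rows $(1,j)$, $0\le j\le\Delta$, form a $\Delta$-modular matrix, and no three of them form a unimodular set. Repeated use of Theorem 1 also partitions the rows of any $\Delta$-modular matrix into $O(D\log(2m))$ unimodular sets.

Our first application is a normal form for Problem 1.

**Theorem 2.** *Let $A$ be $\Delta$-modular. There is a unimodular matrix $Q\in\mathbb Z^{n\times n}$ such that every row of $AQ$ has*
$$O\!\left(\Delta^3\log^3(2\Delta)\cdot\log^3(2m)\right)$$
*nonzero entries. Such a matrix can be found by a randomized algorithm in expected polynomial time.*

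The substitution $x=Qx'$ adds no variables or constraints, and it preserves the absolute values of all $n\times n$ sub-determinants. Thus, for fixed $\Delta$, every instance of Problem 1 is an instance with polylogarithmically many variables per constraint, written in another basis. By transposition, every $\Delta$-modular system in the standard form is row-equivalent to one with polylogarithmically many nonzeros per column.

Some bound on the determinants is needed. If $m=2n$ and all $n\times n$ sub-determinants are nonzero, then every nonzero vector $Ax$ has more than $n$ nonzero coordinates. The rows of $AQ$ then have more than $n/2$ nonzeros on average.

### 1.1 Short Vectors and Small Slacks

**Definition 2.** For $w\in\mathbb Q^m_{\ge0}$, the *girth* of $A$ is
$$g_w(A)=\min\{w(\operatorname{supp}Ax): x\in\mathbb Z^n,\ x\ne0\}.$$

For unit weights, linear algebra gives only $g_w(A)\le m-n+1$. Bounded sub-determinants give a bound of the same shape as the Moore bound for graphs.

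**Theorem 3.** *If $A$ is $\Delta$-modular, then $g_w(A)\le\rho\cdot w([m])/n$ for every $w\in\mathbb Q^m_{\ge0}$.*

A factor of order $\log n$ is unavoidable in Theorems 2 and 3, even for $\Delta=1$. To see this, take the cycle lattice of a cubic graph of logarithmic girth.

The paper [10] treats systems with a point of large slack. The next theorem treats solutions whose total slack is small.

**Theorem 4.** *Let $A$ be $\Delta$-modular, $b\in\mathbb Z^m$, $w\in\mathbb Q_{>0}^m$, $\alpha\ge1$, and $0\le R\le\alpha\cdot g_w(A)$. The set*
$$\mathcal Z=\Big\{z\in\mathbb Z^n:\ \sum_{i=1}^m w_i\,|b_i-A_iz|\le R\Big\}$$
*has at most $(3\alpha m)^{5\alpha\rho}$ elements. With probability at least $1/2$, a randomized algorithm lists all of them in time $(3\alpha m)^{O(\alpha\rho)}\cdot\operatorname{poly}(\text{input size})$.*

In particular, for fixed $\Delta$ and polylogarithmic $\alpha$, Problem 1 is solvable in randomized quasi-polynomial time whenever some optimal solution belongs to $\mathcal Z$. One lists $\mathcal Z$ and keeps the best feasible point.

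Let $\lambda$ be the smallest weighted $\ell_1$-norm of a nonzero vector of $A\mathbb Z^n$. Then $g_w(A)\le\lambda\le\Delta\, g_w(A)$, since every minimal support is attained by a vector whose entries are $n\times n$ sub-determinants. So Theorem 4 with $b=0$ also bounds the number of lattice vectors of norm at most $\alpha\lambda$.

These results do not settle the complexity of Problem 1 for any $\Delta\ge3$. They describe the structure of all $\Delta$-modular matrices, and they solve the problem under the slack condition above.

### 1.2 Complexity Model and Other Assumptions

The integer bound $\Delta$ is part of the input, as are $R$ and $\alpha$ in Theorem 4. Randomized algorithms may sample exactly with rational probabilities.

We use polynomial-time algorithms for linear programming, for the Hermite normal form, and for testing total unimodularity [27].

### 1.3 Other Related Work

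**Number of rows.** Heller [14] proved that a unimodular matrix of rank $n$ has at most $n^2+n+1$ distinct rows. Averkov and Schymura [2] studied general $\Delta$ by splitting the rows into cosets of the lattice of a base of maximum determinant. Pribytkova, Gribanov, Taletskii and Moiseev [22] obtained the bound $O(n^2\Delta)$ by this method. We use the same coset count in small rank. Lemma 1 below is the determinant factorization behind the exclusion of "stacks" in [9, 21].

**Short vectors.** Kuhlmann and Weismantel [18] showed that a $\Delta$-modular lattice of rank at least $\Delta$ contains a vector of $\ell_\infty$-norm $1$. Theorem 3 controls the support instead.

For totally unimodular matrices, nearly shortest vectors were counted in [12, 13], and the bound $m^{O(\alpha)}$ for $\alpha$-minimum circuits appears in [3, 25]. For $\Delta=1$, these results are stronger than Theorem 4.

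**Minor-closed classes.** Kashyap [16] showed that regular matroids do not give asymptotically good codes. Nelson and van Zwam [19] treated minor-closed classes using the structure theory announced in [8]. We do not use that theory. See also [4] for girth in matroids representable over a finite field.

**Borrowed methods.** Contracting in order to raise density goes back to Thomassen [26]. The random process in the proof of Theorem 4 is Karger's [15], in the form used for codes and matroids in [17, 3]. Theorem 2 extends the decongestion lemma of Freedman and Hastings [7], which concerns cycle bases of graphs.

The new ingredient is the halving argument of Section 4.

## 2 Preliminaries

### 2.1 List of Notations

We write $[m]=\{1,\dots,m\}$ and $w(S)=\sum_{i\in S}w_i$. A *family* is a finite indexed collection of vectors in a lattice. Repetitions and zero vectors are allowed. For a family $E$:

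- $\mathbb ZE$ is the group generated by $E$;
- a *base* of $E$ is a maximal linearly independent subfamily;
- $\delta(E)=\max_B[\mathbb ZE:\mathbb ZB]$, where $B$ ranges over the bases of $E$;
- $E$ is *unimodular* if $\delta(E)=1$;
- for $X\subseteq E$, we put $\Gamma(X)=\mathbb ZE\cap\operatorname{span}(X)$.

The group $\Gamma(X)$ is a direct summand of $\mathbb ZE$, and of $\Gamma(Y)$ for every $Y\supseteq X$.

The rows of a $\Delta$-modular matrix form a family with $\delta\le\Delta$. By Cramer's rule, a family is unimodular exactly when its coordinate matrix in a base is totally unimodular, which agrees with Definition 1. A unimodular family represents a regular matroid, and each of its circuits carries a linear relation with coefficients $\pm1$.

**Lemma 1.** *Let $J\subseteq E$, and let $\overline E$ be the image of $E$ in $\mathbb ZE/\Gamma(J)$. Then*
$$\delta(E)\ \ge\ \delta(J)\cdot[\Gamma(J):\mathbb ZJ]\cdot\delta(\overline E).$$
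*If some member of $\overline E$ is $t$ times a nonzero lattice vector, then $\delta(\overline E)\ge t$.*

*Proof.* Take a base $B$ of $J$ that attains $\delta(J)$. Take $T\subseteq E$ whose image $\overline T$ is a base attaining $\delta(\overline E)$. Then $B\cup T$ is a base of $E$, and
$$[\mathbb ZE:\mathbb Z(B\cup T)]=[\Gamma(J):\mathbb ZB]\cdot[\mathbb Z\overline E:\mathbb Z\overline T].$$
This gives the inequality. For the last claim, extend the given member to a base of $\overline E$. The determinant of that base is a nonzero multiple of $t$. ∎

In particular, $\delta$ does not increase when we pass to a subfamily or factor out the span of a subfamily.

### 2.2 Regular Matroids

We need the following form of Seymour's decomposition theorem; see also [20, Chapter 13].

**Theorem 5** (Seymour [23]). *Let $M$ be a regular matroid of rank $r$ that is not graphic, not cographic, and not isomorphic to $R_{10}$. For some $t\in\{1,2,3\}$, its ground set has a partition $X_1\cup X_2$ with*
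$$\operatorname{rank}X_1+\operatorname{rank}X_2\le r+t-1.$$
*Both parts have at least $t$ elements, and at least $4$ elements if $t=3$.*

Here $R_{10}$ has rank $5$ and ten elements. The next lemma is a standard type of consequence.

**Lemma 2.** *A unimodular family of rank $r\ge1$ with more than $9r$ members has a nontrivial relation with coefficients $\pm1$ and at most $2\lceil\log(r+1)\rceil$ terms.*

*Proof.* A zero vector or a parallel pair gives such a relation. So assume that the matroid is simple.

Call a simple regular matroid *sparse* if each of its graphic restrictions of rank $s$ has at most $2s+1$ elements. We claim that a sparse matroid of rank $r$ has at most $3$ elements if $r\le2$, and at most $9(r-2)$ elements if $r\ge3$.

The first statement holds because regular matroids are binary. We prove the second by induction on $r$.

A sparse graphic matroid has at most $2r+1$ elements. A simple cographic matroid has at most $3r$ elements, since it comes from a connected graph without cuts of size $1$ or $2$. The matroid $R_{10}$ has ten elements. Each of these numbers is at most $9(r-2)$.

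In the remaining case, take the partition of Theorem 5, and let $r_i=\operatorname{rank}X_i$. Since the matroid is simple and binary, $r_i\ge t$. Hence $r_i\le r-1$ and $r_1+r_2\le r+2$. Both parts are sparse, so the number of elements is at most:

- $9(r_1-2)+9(r_2-2)\le9(r-2)$, if both ranks are at least $3$;
- $3+9(r-3)$, if exactly one rank is at least $3$;
- $6$, if both ranks are at most $2$.

This proves the claim.

Our family is therefore not sparse. It has a restriction that is the cycle matroid of a simple connected graph with $s+1\le r+1$ vertices and at least $2s+2$ edges. Repeatedly deleting vertices of degree at most $2$ leaves a nonempty subgraph of minimum degree at least $3$.

Put $j=\lceil\log(r+1)\rceil$. If this subgraph had no cycle of length at most $2j$, a ball of radius $j$ would contain at least $3\cdot2^j-2>r+1$ vertices. So such a cycle exists, and it gives the required relation. ∎

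## 3 Connection Between Lattices and Families

We describe the usual duality between the canonical and standard forms; compare [11].

Let $L\subseteq\mathbb Z^m$ be a lattice of rank $n$, and let $V=\operatorname{span}(L)$. Write $\pi_N$ for the projection onto the coordinates in $N\subseteq[m]$. Call $N$ a *determining set* if $\pi_N:V\to\mathbb R^N$ is a bijection.

We say that $L$ is *$\Delta$-modular* if $[\mathbb Z^N:\pi_N(L)]\le\Delta$ for every determining set $N$. For $L=A\mathbb Z^n$ this index equals $|\det A_N|$, so the lattice of a $\Delta$-modular matrix is $\Delta$-modular.

**Lemma 3.** *Let $L$ be a $\Delta$-modular lattice.*

1. *For every $T\subseteq[m]$, the lattice $L_T=\{y\in L:y_T=0\}$ is $\Delta$-modular.*
2. *There is a family $E=(a_1,\dots,a_m)$ with $\delta(E)\le\Delta$ and $V=\{y:\sum_iy_ia_i=0\}$. Its bases are the complements of the determining sets.*

*Proof.* For the first claim, shrink $T$ to a minimal set that defines the same lattice $L_T$. If $N$ is determining for $L_T$, then $N\cup T$ is determining for $L$. Padding with zeros embeds $\mathbb Z^N/\pi_N(L_T)$ into $\mathbb Z^{N\cup T}/\pi_{N\cup T}(L)$.

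For the second claim, put $L'=V\cap\mathbb Z^m$, and let $a_i$ be the image of the $i$-th unit vector in the lattice $\mathbb Z^m/L'$. The linear relations among the $a_i$ form the space $V$, which gives the description of the bases. If $B$ is a base with complement $N$, then
$$[\mathbb ZE:\mathbb ZB]=[\mathbb Z^N:\pi_N(L')]\le[\mathbb Z^N:\pi_N(L)]\le\Delta.\qquad∎$$

## 4 How to Halve the Determinant

In this section, $E$ is a family with nonnegative weights $w$, and $\Lambda=\mathbb ZE$. For a homomorphism $\varphi:\Lambda\to\mathbb F_2$, put
$$E_\varphi=\{a\in E:\varphi(a)=0\}.$$

A random $\varphi$ keeps about half of the weight. We want to choose it so that it also halves $\delta$. Call $\varphi$ *good* if $\delta(E_\varphi)\le\delta(E)/2$. Since $\varphi$ vanishes on $\mathbb ZE_\varphi$, Lemma 1 gives the following criterion:
$$\text{if }\varphi\text{ does not vanish on }\Gamma(E_\varphi),\text{ then }\varphi\text{ is good.}\tag{1}$$

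Call $F\subseteq E$ *closed* if it contains every member of $E$ that lies in $\Gamma(F)+2\Lambda$. The family $E$ itself is closed.

Let $F$ be closed, and let $\psi:\Gamma(F)\to\mathbb F_2$ be a homomorphism. Put $F_\psi=\{a\in F:\psi(a)=0\}$. A uniformly random extension of $\psi$ to $\Lambda$ vanishes on each $a\in E\setminus F$ with probability exactly $1/2$. Hence some extension $\varphi$ satisfies
$$w(E_\varphi)\ \ge\ \tfrac12\,w(E\setminus F)+w(F_\psi).\tag{2}$$

The next lemma shows that goodness can be forced inside any closed subfamily that is not unimodular.

**Lemma 4.** *If $F$ is closed and not unimodular, then there is a good $\varphi$ with $w(E_\varphi)\ge\frac12\big(w(E)-w(F)\big)$.*

*Proof.* Some base of $F$ does not generate $\mathbb ZF$. So $F$ contains an independent set $I$ with $\mathbb ZI\ne\Gamma(I)$. Choose $I$ minimal under inclusion, take $a\in I$, and put $X=I\setminus\{a\}$.

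By minimality, $\mathbb ZX=\Gamma(X)$. Hence there are a vector $u$ and an integer $t\ge2$ with
$$\Gamma(I)=\mathbb ZX\oplus\mathbb Zu,\qquad a\in tu+\mathbb ZX.$$
Choose $\psi$ on $\Gamma(F)$ with $\psi(X)=0$ and $\psi(u)=1$. Extend it to $\varphi$ so that (2) holds, and put $J=E_\varphi$. Note that $X\subseteq J$.

If $u\in\Gamma(J)$, then $\varphi$ is good by (1). Otherwise, the image of $a$ in $\Lambda/\Gamma(J)$ is $t$ times the nonzero image of $u$. Lemma 1 then gives $\delta(E)\ge t\,\delta(J)\ge2\,\delta(J)$. ∎

Lemma 4 is useful when $F$ is light. We now descend through closed subfamilies. Either we find a good homomorphism on the way, or we reach an $F$ whose weight is controlled by that of a unimodular subfamily.

**Lemma 5.** *Let $r_0\ge2$ be an integer, and put*
$$\beta=\frac{2^{r_0}-1}{2^{r_0-1}-1}\in(2,3].$$
*If $E$ is not unimodular, then there are $J\subseteq E$ and a unimodular $U\subseteq E$ with*
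$$\delta(J)\le\delta(E)/2,\qquad w(E)\le\beta\,w(J)+3^{r_0}\,\delta(E)\,w(U).$$

*Proof.* We maintain a closed subfamily $F$ that is not unimodular, starting with $F=E$. Let $r$ be its current rank.

**Case 1: $r<r_0$.** Take a base $B$ of $F$ that attains $\delta(F)$. By Cramer's rule, all members of $F$ have coordinates in $[-1,1]$ with respect to $B$. They lie in at most $\delta(F)\le\delta(E)$ cosets of $\mathbb ZB$, and each coset has at most $3^r$ points with such coordinates.

Let $U$ be a heaviest class of equal vectors in $F$. It is unimodular, and $w(F)\le3^{r_0}\delta(E)\,w(U)$. Lemma 4 gives $J$ with $\delta(J)\le\delta(E)/2$ and $w(E)\le2w(J)+w(F)$. This finishes the case.

**Case 2: $r\ge r_0$.** A uniformly random nonzero homomorphism $\psi:\Gamma(F)\to\mathbb F_2$ vanishes on a given vector with probability at least
$$\frac{2^{r-1}-1}{2^r-1}\ge\frac1\beta.$$
Fix a nonzero $\psi$ for which $F'=F_\psi$ satisfies $w(F')\ge w(F)/\beta$.

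Suppose first that $\psi$ does not vanish on $\Gamma(F')$. For every extension $\varphi$ of $\psi$ we have $F'\subseteq E_\varphi$, so $\varphi$ is good by (1). By (2), some extension satisfies $w(E_\varphi)\ge w(E)/\beta$. We take $J=E_\varphi$ and $U=\varnothing$.

Suppose now that $\psi$ vanishes on $\Gamma(F')$. Since $\psi\ne0$, the rank of $F'$ is smaller than $r$.

We check that $F'$ is closed. Let $a\in E$ have the form $a=x+2y$, where $x\in\Gamma(F')$ and $y\in\Lambda$. Then $a\in F$, because $F$ is closed. Hence $2y\in\Gamma(F)$, and so $y\in\Gamma(F)$. It follows that $\psi(a)=0$, that is, $a\in F'$.

If $F'$ is unimodular, take $U=F'$. Then $w(F)\le3w(U)$, and Lemma 4 finishes the proof as in Case 1. If $F'$ is not unimodular, replace $F$ by $F'$ and repeat. The rank decreases at each repetition, so the procedure stops. ∎

**Remark 1.** The proof gives a polynomial-time algorithm.

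The groups $\Gamma(X)$ are computed with the Hermite normal form. The two averaging choices of a homomorphism are made by the method of conditional expectations.

To find $I$ in Lemma 4, take any base of $F$. If it does not generate $\mathbb ZF$, use it. Otherwise, the coordinate matrix of $F$ is integral but not totally unimodular. Repeated tests of total unimodularity locate a square submatrix whose determinant is at least $2$ in absolute value, and this gives a base of index at least $2$. Finally, delete vectors one at a time for as long as the condition $\mathbb ZI\ne\Gamma(I)$ is preserved.

**Lemma 6.** *If $\delta(E)\le\Delta$, then $E$ has a unimodular subfamily of weight at least $w(E)/D$. It can be found in polynomial time.*

*Proof.* Put $\ell=\log(2\Delta)\ge1$, and let $r_0$ be the least integer with $2^{r_0}\ge\ell+2$. Then
$$r_0\ge2,\qquad 3^{r_0}\le4^{r_0}<36\ell^2,\qquad \frac\beta2=1+\frac1{2^{r_0}-2}\le1+\frac1\ell.$$

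Apply Lemma 5 repeatedly, each time in the lattice generated by the current family. This gives a chain
$$E=E_0\supseteq E_1\supseteq\dots\supseteq E_h,$$
where $E_h$ is unimodular and $\delta(E_j)\le\Delta/2^j$. In particular, $h\le\ell-1$. It also gives unimodular subfamilies $U_0,\dots,U_{h-1}$.

Let $\mu$ be the largest weight among $U_0,\dots,U_{h-1},E_h$. Then
$$w(E)\le\mu\Big(\beta^h+3^{r_0}\sum_{j<h}\beta^j\frac{\Delta}{2^j}\Big)\le\mu\,\Delta\Big(\frac\beta2\Big)^h\big(1+h\,3^{r_0}\big)\le36e\,\ell^3\Delta\,\mu\le D\mu.\qquad∎$$

## 5 How to Construct a Sufficiently Short Vector

Lemmas 2 and 6 give a short relation in any family that is much larger than its rank. For a general family, we first lower the rank by factoring out most of a base, chosen at random. We then show that the resulting relation is still short in the original family.

**Lemma 7.** *Let $L\subseteq\mathbb Z^m$ be a $\Delta$-modular lattice of rank at most $n$, and let $w\in\mathbb Q^m_{\ge0}$ and $W=w([m])$. Let $N$ be a determining set, and let $N'\subseteq N$ have $h\ge1$ elements. There is a nonzero rational vector $y\in\operatorname{span}(L)$ such that*
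$$y_{N'}\in\{0,\pm1\}^{N'},\qquad y_{N\setminus N'}=0,\qquad w(\operatorname{supp}y)\le\rho\,W/h.$$
*It can be found in expected polynomial time.*

*Proof.* We may assume that $W>0$. Let $E=(a_i)$ be the family from Lemma 3. Then $B=[m]\setminus N$ is a base of $E$. For $\sigma\in\mathbb Q^N$, let $y(\sigma)$ be the unique vector of $\operatorname{span}(L)$ whose restriction to $N$ is $\sigma$. Put
$$N''=\{i\in N':w_i\le2W/h\},\qquad s=2\lceil\log(h+1)\rceil,$$
$$\theta=\frac h{36DW},\qquad\tau=\frac{s\ln(2h+1)+1}{\theta}.$$
Note that $|N''|\ge h/2$. Let $\Sigma$ be the set of nonzero vectors in $\{0,\pm1\}^N$ that are supported on at most $s$ elements of $N''$. Then $|\Sigma|\le(2h+1)^s$.

Choose $S\subseteq B$ at random, including each $i\in B$ independently with probability $\min\{1,\theta w_i\}$. We want two properties:

- **(a)** $|S|<h/(18D)$;
- **(b)** every $\sigma\in\Sigma$ with $y(\sigma)_S=0$ satisfies $w\big(B\cap\operatorname{supp}y(\sigma)\big)\le\tau$.

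The expected size of $S$ is at most $\theta W$. By Markov's inequality, (a) fails with probability at most $1/2$.

A fixed subset of $B$ of weight greater than $\tau$ is disjoint from $S$ with probability at most $e^{-\theta\tau}$. By the union bound over $\Sigma$, (b) fails with probability at most $1/e$.

So both properties hold with probability greater than $1/8$. Fix such an $S$.

Factor out the span of $\{a_i:i\in B\setminus S\}$, and consider the images $\bar a_i$ for $i\in N''$. They form a family of rank at most $|S|$. By Lemma 1, this family has $\delta\le\Delta$. By Lemma 6 with unit weights, it contains a unimodular subfamily with at least
$$\frac h{2D}>9|S|$$
members.

If this subfamily has rank zero, it contains a zero vector. Otherwise, Lemma 2 applies to it. In both cases, there is $\sigma\in\Sigma$ with $\sum_i\sigma_i\bar a_i=0$.

Put $y=y(\sigma)$. We have
$$\sum_{i\in N}\sigma_ia_i=-\sum_{i\in B}y_ia_i.$$
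The left side lies in the span of $\{a_i:i\in B\setminus S\}$, and $B$ is a base. Hence $y_S=0$. Property (b) now gives
$$w(\operatorname{supp}y)\le s\cdot\frac{2W}h+\tau=\Big(2s+36D\big(s\ln(2h+1)+1\big)\Big)\frac Wh\le\rho\,\frac Wh.$$

It remains to describe the algorithm. Sample $S$ and apply Lemma 6. A shortest relation in the unimodular subfamily is found by linear programming: for each $i$, minimize $\|\sigma\|_1$ over the relations with $\sigma_i=1$. Test the weight of the resulting vector, and repeat on failure. The expected number of trials is at most $8$. ∎

To build a lattice basis, we need a short vector that belongs to $L$ and has a coordinate equal to $\pm1$.

**Lemma 8.** *Let $L\subseteq\mathbb Z^m$ be a $\Delta$-modular lattice of rank $j$, where $\Delta\le j\le n$, and let $w\in\mathbb Q^m_{\ge0}$. There is $y\in L$ with a coordinate equal to $\pm1$ and*
$$w(\operatorname{supp}y)\le2\Delta^2\rho\cdot w([m])/j.$$
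*It can be found in expected polynomial time.*

*Proof.* Split a determining set $N$ into $\Delta$ parts, each of size at least $\lfloor j/\Delta\rfloor\ge j/(2\Delta)$. Applying Lemma 7 to each part gives vectors $y^1,\dots,y^\Delta$. Their restrictions to $N$ are nonzero $\{0,\pm1\}$-vectors with disjoint supports. Each of them satisfies
$$w(\operatorname{supp}y^p)\le2\Delta\rho\cdot w([m])/j.$$

The group $\mathbb Z^N/\pi_N(L)$ has at most $\Delta$ elements. So two of the $\Delta+1$ partial sums of the vectors $\pi_N(y^p)$, including the empty sum, lie in the same coset. Hence some nonempty sum $y=y^p+\dots+y^q$ satisfies $\pi_N(y)\in\pi_N(L)$.

The map $\pi_N$ is injective on $\operatorname{span}(L)$, so $y\in L$. The vector $y_N$ is a nonzero $\{0,\pm1\}$-vector, and the weight bound follows by summation. ∎

## 6 Proofs of the Main Results

### 6.1 Proofs of the Structural Results

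*Proof of Theorem 1.* Apply Lemma 6 to the family of rows of $A$. ∎

*Proof of Theorem 3.* Apply Lemma 7 to $L=A\mathbb Z^n$ with $N'=N$. A positive integer multiple of the resulting vector belongs to $L$ and has the same support. ∎

*Proof of Theorem 2.* We build a basis of $L=A\mathbb Z^n$ one vector at a time. Let $d_i$ be the number of vectors chosen so far whose $i$-th coordinate is nonzero. We use the weights
$$w_i=2^{d_i},\qquad W=\sum_iw_i.$$
Initially, $T=\varnothing$ and $W=m$.

Suppose that $L_T$ has rank $j\ge\Delta$. By Lemmas 3 and 8, we can find $y\in L_T$ and an index $i$ with
$$y_i=\pm1,\qquad w(\operatorname{supp}y)\le2\Delta^2\rho\,W/j.$$
Since $y_i=\pm1$, we have
$$L_T=\mathbb Zy\oplus L_{T\cup\{i\}}.$$
Add $y$ to the basis, add $i$ to $T$, and update the weights. The total weight increases by $w(\operatorname{supp}y)$, so it is multiplied by at most $1+2\Delta^2\rho/j$.

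Stop when the rank of $L_T$ is less than $\Delta$. At that moment, for every $i$,
$$2^{d_i}\le W\le m\prod_{j=1}^n\Big(1+\frac{2\Delta^2\rho}j\Big)\le m\exp\!\big(2\Delta^2\rho\,(1+\ln n)\big).$$

Complete the chosen vectors by any basis of the final lattice $L_T$. This adds fewer than $\Delta$ vectors. The result is a basis of $L$, so it consists of the columns of $AQ$ for a unimodular matrix $Q$. Each row of $AQ$ has at most
$$\Delta+\log m+O\big(\Delta^2\rho\log(2n)\big)=O\big(\Delta^3\log^3(2\Delta)\log^3(2m)\big)$$
nonzero entries.

There are at most $n$ steps, and the weights never exceed $2^n$. Each lattice $L_T$ is computed directly from $A$. Hence the expected running time is polynomial. ∎

### 6.2 Proof of the Result on Small Slacks

*Proof of Theorem 4.* Put $g=g_w(A)$, $L=A\mathbb Z^n$ and $j_0=\min\{n,\lceil2\alpha\rho\rceil\}$.

For a set $T$ of linearly independent rows, call a row *live* if it is not in the span of $A_T$. The lattice $L_T$ has rank $j=n-|T|$, and all its vectors are supported on live rows. Let $W_T$ be the total weight of the live rows.

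Suppose that $j\ge1$. Apply Lemma 7 to $L_T$ with $N'=N$, giving weight zero to the rows that are not live. This yields
$$W_T\ge\frac{j\,g}{\rho}.\tag{3}$$
We also have $W_T\ge g$, because $L_T$ contains a nonzero vector.

One run of the algorithm has three steps.

1. Start with $T=\varnothing$. While $n-|T|>j_0$, add to $T$ a random live row, chosen with probability proportional to its weight.
2. Extend $T$ to a set of $n$ independent rows by repeatedly adding a heaviest live row.
3. Enumerate all $z\in\mathbb Q^n$ for which $b_i-A_iz=0$ on the rows of Step 1, and $b_i-A_iz$ is an integer of absolute value at most $\alpha m$ on the rows of Step 2. Output those that belong to $\mathcal Z$.

A run examines at most $K=(2\alpha m+1)^{j_0}$ points.

Fix $z\in\mathcal Z$. Its slacks are integers, so the rows with nonzero slack have total weight at most $R\le\alpha g$. By (3), when the current rank is $j>j_0$, Step 1 chooses such a row with probability at most $\alpha\rho/j\le1/2$.

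We have $1-x\ge e^{-2x}$ on $[0,1/2]$. So all rows chosen in Step 1 have zero slack with probability at least
$$\prod_{j=j_0+1}^n\Big(1-\frac{\alpha\rho}j\Big)\ge\exp\Big(-2\alpha\rho\sum_{j=2}^n\frac1j\Big)\ge n^{-2\alpha\rho}=:p.$$

Every row chosen in Step 2 has weight at least $g/m$, since the live rows weigh at least $g$ in total. The slack of $z$ in such a row is therefore at most $\alpha m$ in absolute value. Thus a run outputs $z$ with probability at least $p$.

Counting the expected output of a run, we get
$$|\mathcal Z|\le K/p\le(3\alpha m)^{5\alpha\rho}.$$
After $\lceil p^{-1}\ln(2K/p)\rceil$ independent runs, the union bound shows that some point of $\mathcal Z$ is missed with probability at most $1/2$. ∎

## 7 Conclusion

Every weighted $\Delta$-modular matrix contains a unimodular set of rows with a share of the weight that is optimal up to a factor $O(\log^3(2\Delta))$. For every fixed $\Delta$, this yields sparse lattice bases, a Moore-type bound, and a quasi-polynomial count of nearly shortest vectors. The only deep tool used is Seymour's theorem.

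Three questions remain. Can the logarithmic factor in Theorem 1 be removed? Is the count in Theorem 4 polynomial for fixed $\Delta$ and $\alpha$, as it is for circuits of regular matroids? Most importantly, is Problem 1 polynomial for fixed $\Delta\ge3$? By Theorem 2, a randomized algorithm for the last question needs to handle only systems with polylogarithmically many variables in each constraint.
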